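\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sv}{\mathsf{v}}

\begin{document}

\title[Motion law and lifetime of layers]{Motion law and lifetime of transition layers in the generalized Allen--Cahn model with degenerate diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how transition layers move, and how long they last, in the equation
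\[
u_t=\e^2(D(u)u_x)_x-\frac{\e^2}2D'(u)u_x^2-F'(u),\qquad F(u)=\frac1{2n}|1-u^2|^n,
\]
with $D(u)=|1-u^2|^m$ or $D(u)=|1-u|^m$, for all $m>1$ and $n\geq2$. Only lower bounds for the lifetime were known. Depending on the exponents, the layers are pinned forever, or follow an explicit law with exponential interaction, or follow an explicit law with algebraic interaction. We obtain the lifetime with its constant, and we continue the evolution past collisions. When $D$ vanishes at one well only and $m\geq n+2$, the speed of a layer is a nonlinear function of the force acting on it. No bound on the initial energy is assumed. The proofs rest on subsolutions built in the phase plane.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the slow evolution, for small $\e>0$, of the solutions to
\begin{equation}\label{eq:model}
u_t=\e^2(D(u)u_x)_x-\frac{\e^2}2D'(u)u_x^2-F'(u),\qquad x\in(a,b),\ t>0,
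\end{equation}
with $u_x(a,t)=u_x(b,t)=0$ and $u(\cdot,0)=u_0$. Here $F(u)=\frac1{2n}|1-u^2|^n$ with $n\geq2$, and the diffusivity is either doubly degenerate,
\begin{equation}\label{eq:two}
D(u)=|1-u^2|^m,\qquad m>1,
\end{equation}
or degenerate at one well,
\begin{equation}\label{eq:one}
D(u)=|1-u|^m,\qquad m>1.
\end{equation}

Equation \eqref{eq:model} is a variant of the Allen--Cahn model \cite{AC} in which the stiffness depends on the phase; see \cite{CIS}. For constant $D$ the motion of layers is well understood. When $n=2$, the law of motion is due to Carr and Pego \cite{CP} and to Fusco and Hale \cite{FH}. Bronsard and Kohn \cite{BK} proved slow motion by an energy method, and Chen \cite{Chen} treated general data and annihilation. For smooth degenerate potentials, Bethuel and Smets \cite{BS} obtained an algebraic law, valid through collisions. For strictly positive $D$, the stability of a single front of \eqref{eq:model} is proved in \cite{BCS}, while slow motion and layer equations for a related model in divergence form are found in \cite{FHLP,BCFL}.

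The closest work is that of Folino, L\'opez R\'{\i}os and Plaza \cite{FLP}, who studied exactly \eqref{eq:model}--\eqref{eq:one}. Their main result \cite[Theorem 5.3]{FLP} concerns data which are close to a step function $v$ with values $\pm1$ and have almost minimal energy. It says that the solution stays close to $v$ for at least an exponentially or algebraically long time. It gives no upper bound and no law of motion. The stability of the compactons, which are stationary layered solutions existing for $n<m+2$, is left open there.

We replace these lower bounds by asymptotically exact results in the whole range of exponents. The table compares the time scales. In it, $\ell$ is the length of the shortest interval on which $v$ is constant, boundary intervals being counted twice, and $\ell_-$ is the same for the intervals where $v=-1$. We put $\beta=\frac{n+m+2}{n-m-2}$ and $\beta_0=\frac{n+2}{n-2}$.

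\begin{center}\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|l|l}
case & lower bound in \cite{FLP} & actual time scale\\ \hline
\eqref{eq:two}, $n<m+2$ & & $\infty$\\
\eqref{eq:two}, $n=m+2$ & $e^{A/\e}$, $A<\ell$ (for $m\leq2$) & $e^{\sqrt n\,\ell/\e}/(3\cdot4^n)$\\
\eqref{eq:two}, $n>m+2$ & $\e^{-k}$, $k<\beta$ & $\e^{-\beta-2}$\\
\eqref{eq:one}, $n=2$ & $e^{A/\e}$, $A<2^{-m/2}\ell$ (for $m\le2$) & $e^{(\max\{1,m/4\}2^{(1-m)/2}\ell_-+o(1))/\e}$\\
\eqref{eq:one}, $n>2$, $m<n+2$ & $\e^{-k}$, $k<\beta_0$ & $\e^{-\beta_0-2}$\\
\eqref{eq:one}, $n>2$, $m=n+2$ & $\e^{-k}$, $k<\beta_0$ & $\e^{-\beta_0-2}|\log\e|$\\
\eqref{eq:one}, $n>2$, $m>n+2$ & $\e^{-k}$, $k<\beta_0$ & $\e^{-2-m/(n-2)}$
\end{tabular}
\end{center}

The precise statements are Theorems \ref{thm:main} and \ref{thm:fine}. We consider continuous data with values in $(-1,1)$, and for Theorem \ref{thm:main} we ask only that they have the sign of $v$. The one exception is \eqref{eq:two} with $2\leq m\leq n-2$, where the data must also not be too close to $\pm1$. Without a condition of this kind no upper bound on the lifetime holds (Proposition \ref{prop:flat}). The prefactors in the exponential cases refer to data close to a chain of standing waves.

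\begin{rem}
For \eqref{eq:two} with $n=m+2>4$, case (E1) of \cite[Theorem 5.3]{FLP} asserts persistence up to time $\exp(A\sqrt n/\e)$ for all $A<2\ell$. By Theorem \ref{thm:main}, this fails in general when $A>\ell$. A factor $1/2$ in the exponent is dropped in the proof of \cite[Proposition 4.1]{FLP}, when the bound on $|z(h_i+r)-1|$ is raised to the power $n$. With that factor restored the range is $A<\ell$, which we show to be optimal.
\end{rem}

We use comparison instead of energy estimates. Subsolutions that relax at the price of a summable shift go back to Fife and McLeod \cite{FM}. Comparison arguments through collisions appear in \cite{Chen} and, for a nonlocal equation, in \cite{MP}. The difficulty here is that the equation is not uniformly parabolic at the very values of $u$ which transmit the interaction. We deal with it by prescribing the quantity $\frac{\e^2}2D(u)u_x^2-F(u)$ as a function of $u$, and by alternating short relaxation stages with long stages of rigid translation.

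Section \ref{sec:comp} fixes the notion of solution and the terminology. In Section \ref{sec:prof} we compute the force between two layers and the speed that it produces. Section \ref{sec:lower} contains the key lower bounds on solutions. The main theorems are stated and proved in Section \ref{sec:slow}, and Section \ref{sec:concl} discusses them and their limits.

\section{A comparison principle}\label{sec:comp}
Throughout, $u_0$ is continuous and $|u_0|<1$. Since $F'$ is locally Lipschitz, spatially constant solutions do not reach $\pm1$ in finite time. The problem is thus uniformly parabolic on bounded time intervals, and it has a unique global classical solution, with $|u|<1$; see \cite{LSU}. We extend $u$ by even reflection to a periodic solution on $\R$. In Sections \ref{sec:comp}--\ref{sec:lower} we use the variable $y=x/\e$, so that
\[
u_t=\cA[u]:=D(u)u_{yy}+\tfrac12D'(u)u_y^2-F'(u).
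\]
With $G(u)=\int_0^uD^{1/2}$ and $H(u)=\int_0^uD^{-1/2}$, this reads
\begin{equation}\label{eq:HG}
H(u)_t=G(u)_{yy}-F'(u)/\sqrt{D(u)}.
\end{equation}
A \emph{subsolution} is a continuous function $\underline u$ with values in $[-1,1)$ which, on the set $\{\underline u>-1\}$, is locally Lipschitz and satisfies \eqref{eq:HG} with $\leq$ in the sense of distributions. A piecewise smooth function qualifies if $\underline u_t\leq\cA[\underline u]$ on the pieces and its corners in $y$ are convex. The maximum of two subsolutions is a subsolution.

\begin{lem}\label{lem:comp}
Let $\underline u$ be a subsolution which has the period of $u$, or tends to $-1$ as $|y|\to\infty$, locally uniformly in $t$. If $\underline u\leq u$ initially, then $\underline u\leq u$ at later times. The same holds on a half-line if $\underline u\leq u$ at its endpoint.
\end{lem}
\begin{proof}
For bounded times, on $\{\underline u>u\}$ both functions take values in a compact subset of $(-1,1)$, where $F'/\sqrt D$ is a Lipschitz function of $H$. By Kato's inequality, the integral $X(t)$ of $(H(\underline u)-H(u))_+$ over a period, or over the whole domain, satisfies $X'\leq CX$.
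\end{proof}

Upper bounds for $u$ are lower bounds for $-u$, which solves the same equation with $D(-u)$ in place of $D(u)$. We therefore prove only lower bounds, but allow the orders $(m_-,m_+)$ of vanishing of $D$ at the \emph{bottom} well $-1$ and the \emph{top} well $+1$ to be $(m,m)$, $(0,m)$ or $(m,0)$. Let $m_*=\min\{m_-,m_+\}$. There are three regimes:
\[
\textbf{(P)}\ \ n<m_*+2,\qquad\textbf{(E)}\ \ n=m_*+2,\qquad\textbf{(A)}\ \ n>m_*+2 .
\]
They will turn out to be pinned, exponential and algebraic. Regime (P) occurs only for \eqref{eq:two}. The wells are classified as follows.
\begin{itemize}
\item In (E) and (A), a well with $m_\pm=m_*$ is \emph{active}. Every other well is \emph{passive}. Thus the passive wells are both wells in (P), and the degenerate well of \eqref{eq:one}.
\item An active well is \emph{soft} if $m_*<2$ and \emph{stiff} if $m_*\geq2$.
\item The degenerate well of \eqref{eq:one} is \emph{singular} if $m\geq n+2$.
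\end{itemize}

On each half of $(-1,1)$ we denote by $r=1-|u|$ the distance to the well, and we put $k=\sqrt{2F/D}$. For $r\leq1/2$,
\begin{equation}\label{eq:orders}
D\asymp r^{m_\pm},\qquad F\asymp r^n,\qquad F_r\asymp r^{n-1},\qquad k\asymp r^{(n-m_\pm)/2}.
\end{equation}
Moreover $F(r)-F(r_0)\asymp r^{n-1}(r-r_0)$ when $r_0\le 1/4$ and $r_0\leq r\leq1$.

\section{Stationary and traveling profiles}\label{sec:prof}
Let $P$ be a piecewise $C^1$ function on an interval $(u_-,u_+)\ni0$, with $F+P>0$. Set
\[
q=\sqrt{2(F+P)/D},\qquad Y_P(u)=\int_0^u\frac{du'}{q(u')},
\]
and let $U_P$ be the inverse of $Y_P$, extended by the constants $u_\pm$. Then $\frac12D(U_P)(U_P')^2=(F+P)(U_P)$, and differentiation gives
\begin{equation}\label{eq:AP}
\cA[U_P]=P'(U_P)\qquad\text{where }u_-<U_P<u_+.
\end{equation}
An upward jump of $P$ gives a convex corner of $U_P$. The choice $P=0$ on $(-1,1)$ gives the standing wave $\Phi$.

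\subsection{Standing waves and the force law}
For small $p_+>0$ and small $p_-\in\R$, let $S(\cdot\,;p_-,p_+)$ be the profile with $P=-p_\pm$ for $\pm u>0$. Here $u_\pm$ is the root of $F=p_\pm$ near $\pm1$, except that $u_-=-1$ if $p_-\leq0$. As $p_\pm\to0$, $S\to\Phi$ uniformly. For $p_\pm>0$, let $\Lambda_\pm(p_\pm)$ be the distance from $0$ to the point where $S$ reaches $u_\pm$. Then $2\Lambda_\pm(p)$ is the length of a stationary plateau with $P=-p$, and $p$ plays the role of the force with which its ends attract each other.

We define the \emph{force law} $\cF$ as follows. In (A),
\[
\cF(\ell)=K\ell^{-\alpha},\qquad\alpha=\frac{2n}{n-m_*-2},\qquad K=\frac1{2n}\Big(\frac{2^{(m-m_*)/2}}{\sqrt n}B\big(\tfrac1\alpha,\tfrac12\big)\Big)^{\alpha},
\]
where $B$ is Euler's beta function. In (E), $\cF(\ell)=Ke^{-\sigma\ell}$, with
\[
\sigma=\sqrt n,\ \ K=\frac{2\cdot4^n}{n}\quad\text{for \eqref{eq:two}},\qquad\quad\sigma=2^{\frac{1-m}2},\ \ K=4e^{2\iota}\quad\text{for \eqref{eq:one}},
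\]
where $\iota=\int_0^1\big((1-r/2)^{m/2-1}-1\big)\,dr/r$.

Let $\cL$ be the inverse of $\cF$. We put $\cL_\pm=\cL$ at an active well, and $\cL_\pm(p)=C_0\int_{p^{1/n}}^1r^{(m-n)/2}dr$ at a passive well, with $C_0$ a large constant. For \eqref{eq:one} the latter is $o(\cL(p))$ as $p\to0$. To a small force $f$ we associate a depth and a length,
\[
\varrho=f^{1/n},\qquad\quad\lambda=\lambda(f)=\cL(f)\ \text{ in (A)},\qquad\lambda=1\ \text{ in (E) and (P)}.
\]
By the definitions, $\varrho^{(m_\pm+2-n)/2}$ is comparable to $\lambda$ at an active well and is $o(\lambda)$ at a passive one.

\begin{lem}\label{lem:length}
As $p\to0$, $2\Lambda_\pm(p)=\cL(p)+o(\lambda(p))$ at an active well. At a passive well, $2\Lambda_\pm(p)\leq\cL_\pm(p)$. In \textup{(P)}, $\Lambda_\pm(p)\to\omega:=\int_0^1du/k<\infty$.
\end{lem}
\begin{proof}
We have $\Lambda_\pm(p)=\int_{r_0}^1\sqrt{D/(2(F-p))}\,dr$, where $F(r_0)=p$, so that $(2r_0)^n\sim2np$. The passive cases follow from \eqref{eq:orders}. At an active well $D\sim2^mr^{m_*}$, and we substitute $r=r_0\rho$. In (A), dominated convergence gives
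\[
2\Lambda_\pm(p)\sim\sqrt n\,2^{\frac{m-m_*}2}(2r_0)^{-n/\alpha}\int_1^\infty\frac{\rho^{m_*/2}\,d\rho}{\sqrt{\rho^n-1}},
\]
and the integral equals $B(1/\alpha,1/2)/n$. In (E) we have $1/k\sim n/(2\sigma r)$, so
\[
\Lambda_\pm(p)-\int_{r_0}^1\frac{dr}k\ \longrightarrow\ \frac n{2\sigma}\int_1^\infty\Big(\frac{\rho^{n/2}}{\sqrt{\rho^n-1}}-1\Big)\frac{d\rho}\rho=\frac{\log2}\sigma .
\]
Up to $o(1)$, $\int_{r_0}^1dr/k$ equals $\frac{\sqrt n}2\log(2/r_0)$ for \eqref{eq:two} and $(\iota-\log r_0)/\sigma$ for \eqref{eq:one}.
\end{proof}

The next lemma says when a change of $P$ amounts to a negligible shift.

\begin{lem}\label{lem:shift}
Let $f\to0$, with $\kappa,c_0>0$ fixed, and consider one half of $(-1,1)$. Let $p=O(f)$ satisfy $p\geq\kappa f$ or $p\leq0$. On $\{F>p\}$, let $P=O(f)$ satisfy:
\begin{enumerate}
\item $F+P\geq c_0(F-p)$;
\item if $p\leq0$, then $P=-p$ where $F\leq\kappa f$;
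\item if the well is active, then $P+p=o(f)$ uniformly for $r\leq R\varrho$, for every $R$.
\end{enumerate}
Then $\sup|Y_P-Y_{-p}|=o(\lambda)$ on this half.
\end{lem}
\begin{proof}
For $r\geq R\varrho$ with $R$ large, the two integrands differ by at most
\[
Cfr^{(m_\pm-3n)/2}\leq CR^{1-n}(\varrho/r)\,r^{(m_\pm-n)/2},
\]
whose integral is at most $CR^{1-n}\lambda$. For $r\leq R\varrho$, substitute $r=\varrho\rho$. The integral of the difference becomes $\varrho^{(m_\pm+2-n)/2}$ times a quantity which is bounded, by (1) and (2). This settles the passive case. In the active case that quantity tends to $0$, by (3) and dominated convergence.
\end{proof}

\subsection{Traveling fronts}
Assume (E) or (A). If no well is singular, then $\mu=\int_{-1}^1k\,du$ is finite, and speed will be proportional to force. At a singular well $\mu=\infty$, and the resistance comes from the wake left by the layer. The wake is described by
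\begin{equation}\label{eq:wake}
\Pi_r=c\sqrt{2(F-\Pi)_+/D},\qquad0<r\leq1,\quad c>0.
\end{equation}
The right side is nonincreasing in $\Pi$, so the distance between two solutions is nonincreasing in $r$. Hence the solutions with $\Pi(r_0)=0$ converge, as $r_0\to0$, to the unique solution $\Pi_c$ with $\Pi_c(0)=0$, and $0\leq\Pi_c\leq F$. Put $\cR(c)=\Pi_c(1)$, which is nondecreasing in $c$.

For $m>n+2$, define in the same way the solution of
\[
\widehat\Pi'=\rho^{-m/2}\sqrt{2\big(2^{n-1}\rho^n/n-\widehat\Pi\big)_+},\qquad\widehat\Pi(0)=0,
\]
and put $A_*=\widehat\Pi(\infty)$. This is positive, and it is finite because $\rho^{(n-m)/2}$ is integrable at infinity. The \emph{velocity law} is the odd function given for small $f>0$ by
\begin{equation}\label{eq:V}
V(f)=\begin{cases}
f/\mu&\text{if no well is singular},\\
n^{3/2}2^{-n/2}f/\log(1/f)&\text{for \eqref{eq:one} with }m=n+2,\\
(f/A_*)^{\nu}&\text{for \eqref{eq:one} with }m>n+2.
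\end{cases}
\end{equation}
Here $\nu=\frac{m+n-2}{2n}$ in the last case, and we put $\nu=1$ in the others. Thus $V(f)=O(f)$ and, locally uniformly in $z\in\R$,
\[
V(zf)/V(f)\to\sv(z):=|z|^{\nu-1}z\qquad\text{as }f\to0.
\]

\begin{lem}\label{lem:drag}
At a singular well, $\cR(zV(f))/f\to z^{1/\nu}$ as $f\to0$, uniformly for bounded $z>0$.
\end{lem}
\begin{proof}
If $m>n+2$, set $r=c^{1/(n\nu)}\rho$ and divide $\Pi_c$ by $c^{1/\nu}$. The rescaled equation converges to that of $\widehat\Pi$ on compact subsets of $(0,\infty)$. The rescaled solution is $O(\rho^n)$, and its derivative is $O(\rho^{(n-m)/2})$. Hence $\cR(c)\sim A_*c^{1/\nu}$.

If $m=n+2$, then $k\sim2^{n/2}/(\sqrt n\,r)$, and
\[
\cR(c)\leq O(c)+c\int_{c^{1/n}}^1k\,dr\sim2^{n/2}n^{-3/2}c\log(1/c).
\]
In particular $\Pi_c=o(F)$ for $r\geq c^{1/n}\log(1/c)$. Integrating \eqref{eq:wake} over this range gives the matching lower bound.
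\end{proof}

Given $0<\kappa<1\leq M$ and a small $f$, put $p^\circ=0$ if the bottom well is stiff, and $p^\circ=-\kappa f$ otherwise. We call $(p_-,p_+)$ \emph{admissible} if
\[
p_+\in[\kappa f,Mf],\qquad p_-\in[\kappa f,Mf]\cup\{p^\circ\},
\]
with $p_+=\kappa f$ if the top well is passive, and $p_-=p^\circ$ if the bottom well is passive.

\begin{prop}\label{prop:front}
Fix $M\geq1$ and $\zeta>0$, and then $\kappa>0$ small enough. For small $f$ and admissible $(p_-,p_+)$ there is a profile $U_P$, with the same range as $S=S(\cdot\,;p_-,p_+)$, such that
\[
U_P(y-ct),\qquad c=V(p_+-p_-)+\zeta V(f),
\]
is a subsolution on the set where it exceeds $u_-$. Moreover, the inverses of $U_P$ and $S$ differ by $o(\lambda)$, uniformly.
\end{prop}
\begin{proof}
We choose $P$ with $P(u_\pm)=-p_\pm$. Then $U_P$ joins the constant $u_+$ in a $C^1$ way, and that constant is a subsolution. By \eqref{eq:AP} it remains to have $P'\geq-cq$, only upward jumps, and the hypotheses of Lemma \ref{lem:shift}.

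\emph{Case 1: $p_+\geq p_-$ and the bottom well is not singular.} Let
\[
k_f=\sqrt{2(F-2Mf)_+/D},\qquad P'=-c'k_f,\qquad c'=(p_+-p_-)\Big/\int_{-1}^1k_f .
\]
Since $|P|\leq Mf$, we have $q\geq k_f$, so we only need $c'\leq c$. If no well is singular, this follows from $\int k_f\to\mu$. If the top well is singular, then $p_+-p_-\leq2\kappa f$ and $\int k_f\geq f/(C_MV(f))$, so $c'\leq\zeta V(f)$ for small $\kappa$. Lemma \ref{lem:shift} applies because $P$ is constant where $F\leq2Mf$, $c'=O(f)$, and $k$ is integrable at an active well.

\emph{Case 2: $p_+<p_-$ and no well is singular.} Let $P'=c'k$, with $c'=(p_--p_+)/\int_{u_-}^{u_+}k$. Now $P<0$, so $q\leq k$. Also $-c'\leq c$ for small $f$. Since $m_\pm<n+2$, we have $|P_r|\leq Cfk=o(F_r)$ for $\varrho\lesssim r\leq1/2$. So Lemma \ref{lem:shift} applies.

\emph{Case 3: $p_+<p_-$ and the top well is singular.} If $c\geq0$, take $S$ itself. Otherwise, on the upper half let $P=-\Pi$, where $\Pi$ solves \eqref{eq:wake} with speed $|c|$ and $\Pi(r_0)=F(r_0)=p_+$. By Lemma \ref{lem:drag},
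\[
\Pi(1)\leq\cR(|c|)+p_+\leq p_--c_2f,\qquad c_2=c_2(M,\zeta)>0.
\]
On the lower half let $P'=|c|k$, as in Case 2. There $P=-p_-+o(f)$, because $|c|=o(f)$ and $k$ is integrable. Hence $P$ jumps upward at $0$.

\emph{Case 4: the bottom well is singular.} Now $p_-=-\kappa f$ and $c>0$. Let $\Pi$ solve \eqref{eq:wake} with $\Pi(r_0)=-F(r_0)=-\kappa f$, and put $\Pi=-\kappa f$ for $r<r_0$. By Lemma \ref{lem:drag}, $\Pi(1)\geq\cR(c)-2\kappa f>p_+$ for small $\kappa$. Take $P=-\min\{\Pi,p_+\}$ on the lower half and $P=-p_+$ on the upper half.

In the last two cases we must still check (1) of Lemma \ref{lem:shift} at the singular well. The function $Q=F+P$ satisfies $Q_r\geq F_r-|c|\sqrt{2Q/D}$. Since $|c|\leq Cf^{(m+n-2)/(2n)}$, we have $|c|k\leq CF_r$ on $[r_0,1/2]$. Hence, for small $c_0$, the function $c_0(F-p_\pm)$ satisfies the opposite inequality there. It does not exceed $Q$ at $r_0$, so it stays below $Q$.
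\end{proof}

\section{Lower bounds on the solutions}\label{sec:lower}
For an interval $I$, let $d_I$ be the signed distance to its boundary, positive inside, and let $I^\delta=\{d_I>\delta\}$. The following notion records that $u$ lies above a pair of layers.

\begin{defn}\label{def:cover}
A function $u$ \emph{$\eta$-covers} $I$ if $u\geq\Phi(d_I)-\eta$ on $\R$ and, when the bottom well is stiff, also $u\geq\min\{\Phi(d_I),0\}$ on $\R$.
\end{defn}

Covering passes to subintervals. If two $\eta$-covered intervals overlap in a length $R$ with $\Phi(R/2)\geq1-\eta$, their union is $2\eta$-covered.

We first construct a subsolution whose plateau rises towards $1$ and which, at a soft well, also spreads into regions where $u$ is close to $-1$. Fix a smooth $\psi$ on $(-1,1]$ with $\psi(u)=u-2$ on $[1/2,1]$. Fix a smooth $\chi$ which equals $1$ on $[-1,-1/2]$ and $0$ on $[1/2,1]$. Let
\begin{equation}\label{eq:Pt}
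P(u,t)=p(t)\psi(u)+\pi\chi(u),
\end{equation}
with one of the following choices on $(-1,-1/2]$:
\begin{itemize}
\item if the bottom well is soft, $\psi=r^\theta$ with $\theta=\min\{1,2-m_-\}$, and $\pi=0$;
\item otherwise $\psi=0$, and $\pi$ is a constant with $0\leq\pi\leq2p(t)$.
\end{itemize}
The range of the profile is from $-1$ to the zero $u_+(t)$ of $F+P$ near $1$.

\begin{lem}\label{lem:bump}
There are $c_1,C_1>0$ with the following property. Let $p(t)>0$ be small and Lipschitz, with $-c_1p^{2-1/n}\leq\dot p\leq0$, and let $\dot w=C_1p$. Then
\[
\underline u(y,t)=U_{P(\cdot,t)}\big(d_I(y)-w(t)\big)
\]
is a subsolution as long as $Y_P(u_+)+w<|I|/2$.
\end{lem}
\begin{proof}
The last condition makes $\underline u$ constant near the midpoint of $I$. Let $Q=F+P$ and $Z(u)=\int_0^u\psi\sqrt D\,(2Q)^{-3/2}$. Differentiating the identity $Y_P(\underline u)=d_I-w$ gives $\underline u_t=q(\dot pZ-\dot w)$ on the nonconstant parts. By \eqref{eq:AP} we need
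\begin{equation}\label{eq:need}
|\dot p|\,q|Z|\leq C_1pq+P_u .
\end{equation}
For $|u|\leq1/2$ this holds with $C_1$ large, since $q\asymp1$, $Z=O(1)$ and $P_u=O(p)$.

For $u\geq1/2$ we have $P_u=p$ and $Q\asymp r^{n-1}(r-r_0)$, where $r_0=1-u_+\asymp p^{1/n}$. The part of $Z$ over distances in $[r,2r]$ contributes at most $Cr^{1-n}$ to $q|Z|$. The rest contributes at most $Cq\int_r^1\rho^{(m_+-3n)/2}d\rho$. This is $O(qr^{1-n})$ if $m_+\geq n$, and $O(r^{1-n})$ if $m_+<n$. Therefore
\[
q|Z|\leq Cp^{-1+1/n}(1+q),
\]
and \eqref{eq:need} holds for small $c_1$. On the constant part, $|\dot u_+|\leq C|\dot p|\,p^{-1+1/n}\leq p\leq-F'(u_+)$, and the junction is $C^1$.

For $u\leq-1/2$ and $\psi=0$, $Z$ is bounded and $P_u=0$, so \eqref{eq:need} is clear. In the soft case $P_u=\theta pr^{\theta-1}$ and $Q\asymp r^n+pr^\theta$. Define $\bar r$ by $\bar r^{\,n-\theta}=p$. Since $n\geq m_-+2$, the exponent $\gamma=\theta+1+(m_--3n)/2$ is negative, and $|Z|\leq C\max\{r,\bar r\}^\gamma$. Also $q\leq Cr^{(n-m_-)/2}$ for $r\geq\bar r$, and $q\leq Cp^{1/2}r^{(\theta-m_-)/2}$ for $r\leq\bar r$. Using $\theta\leq2-m_-$ in the second range, we get in both
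\[
q|Z|\leq Cr^{\theta-1}\bar r^{\,2-n}\leq Cr^{\theta-1}p^{-1+1/n}.
\]
The last step uses $\frac{n-2}{n-\theta}\leq\frac{n-1}n$. This gives \eqref{eq:need} for small $c_1$.
\end{proof}

The solution of $\dot p=-c_1p^{2-1/n}$, $p(0)=p_0$, satisfies
\begin{equation}\label{eq:decay}
p(t)\leq Ct^{-n/(n-1)},\qquad\int_0^\infty p\,dt\leq Cp_0^{1/n}.
\end{equation}
So the relaxation costs only a small shift. The next lemma places $\underline u$ below the initial datum.

\begin{lem}\label{lem:start}
Let $\delta>0$. Take $p(0)=p_0$ small in \eqref{eq:Pt}, then $\eta$ small, and suppose that $u$ $\eta$-covers $I$.
\begin{enumerate}
\item If the bottom well is soft, or stiff with $\pi=0$, or passive with $n<m+2$, then $U_{P(\cdot,0)}(d_I-\delta)\leq u$.
\item If it is passive with $n\geq m+2$, and $\pi=\kappa f$, then $U_{P(\cdot,0)}(d_I-\delta\lambda)\leq u$ for small $f$.
\end{enumerate}
\end{lem}
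\begin{proof}
We have $P\leq0$ on $[1/2,1]$, $P\geq0$ on $(-1,-1/2]$, and $P=O(p_0)$. Hence $Y_P\geq\Phi^{-1}-\delta/2$ for small $p_0$. In the stiff case this gives (1) wherever the profile is nonpositive. Apart from that, it suffices to show
\[
Y_P(z)+\delta\geq\Phi^{-1}(z+\eta)\qquad\text{for }-1<z\leq u_+.
\]
Away from $z=-1$ this follows from uniform continuity. Near $z=-1$, either $\Phi^{-1}$ is continuous up to $-1$ (passive case), or $\Phi^{-1}(-1)=-\infty$ while $Y_P(-1)$ is finite (soft case).

In (2) we have $|Y_P(-1)|\leq C\cL_-(f)=o(\lambda)$ and $\lambda\to\infty$. So the profile equals $-1$ unless $d_I\geq\delta\lambda/2$, and there $u\geq1-2\eta\geq u_+$.
\end{proof}

For the rest of this section we assume (E) or (A). A \emph{configuration} is a locally finite family of bounded open intervals $I$ with disjoint closures, which is either finite or has the period of $u$. The components of its complement are called \emph{gaps} and denoted by $J$. Assign numbers $p_I$ and $p_J$, periodically in the periodic case, so that adjacent pairs $(p_J,p_I)$ are admissible and $p_J=p^\circ$ on unbounded gaps. Let the endpoint between $J$ and $I$ move with the constant velocity
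\begin{equation}\label{eq:speed}
V(p_I-p_J)+\zeta V(f),
\end{equation}
counted positive towards the interior of $I$. This defines intervals $I(t)$ and signed lengths $|J(t)|$. A negative length means that two intervals overlap, which is allowed. The following result is the main step of the paper.

\begin{prop}\label{prop:step}
Fix $M,\zeta,\kappa$ as in Proposition \ref{prop:front}, and $\delta\in(0,1)$. For every small $\eta>0$ there is $f_0>0$ such that the following holds for $f<f_0$, with $t_f=f^{-1+1/(2n)}$. Let $u(\cdot,0)$ $\eta$-cover every interval of a configuration. Suppose that, for $0\leq t\leq t_1$,
\begin{equation}\label{eq:room}
|I(t)|\geq\cL_+(p_I)+2\delta\lambda,\qquad\quad|J(t)|\leq\cL(p_J)-2\delta\lambda\ \text{ if }p_J>0,
\end{equation}
and that the midpoint of each $I(t)$ lies outside the closures of the other intervals. Then $u(\cdot,t)$ $\delta$-covers each $I^{\delta\lambda}$ for $0\leq t\leq t_f$, and $u(\cdot,t_f+t)$ $\eta$-covers each $I(t)^{\delta\lambda}$ for $0\leq t\leq t_1$.
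\end{prop}
\begin{proof}
\emph{Step 1: relaxation on the intervals.} We apply Lemma \ref{lem:bump} to each $I$, with $\pi=\kappa f$ if the bottom well is passive and $\pi=0$ otherwise. Let $p(t)$ decay from a small $p_0$ as in \eqref{eq:decay} until $F(u_+)=p_I$, and keep it constant afterwards. Its final value is $p_*=p_I/(2-u_+)$, and it is reached before time $t_f/2$. Call $P_*$ the final function \eqref{eq:Pt}.

By Lemma \ref{lem:start}, \eqref{eq:decay} and $ft_f\to0$, we can arrange that $\underline u\leq u$ at $t=0$ and that $w\leq\delta\lambda/10$ on $[0,t_f]$. Lemma \ref{lem:shift} applies to the upper half of each profile, with $F(u_+)$ in the role of $p$. Together with Lemma \ref{lem:length} and the monotonicity of $\cL$, it gives
\[
Y_P(u_+)\leq\tfrac12\cL_+(p_I)+o(\lambda)\qquad\text{for all }t.
\]
At a passive well this holds simply by the choice of $C_0$. By \eqref{eq:room}, $\underline u$ is a subsolution on $[0,t_f]$. For small $p_0$ its profile is uniformly close to $\Phi$, and in the stiff case its lower tail is a translate of that of $\Phi$ by $O(p_0)$. This proves the first assertion. It also gives
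\begin{equation}\label{eq:after1}
u(\cdot,t)\geq U_{P_*}(d_I-\delta\lambda/10)\qquad\text{for }t_f/2\leq t\leq t_f .
\end{equation}

\emph{Step 2: relaxation in the gaps.} Let $J$ be adjacent to $I$. We claim that
\begin{equation}\label{eq:after2}
u(\cdot,t_f)\geq S(d_I-\delta\lambda/3;p_J,p_I)
\end{equation}
between the midpoints of $I$ and $J$, or on the whole half-line if $J$ is unbounded. Fix a small $r_1>0$. Where the right side exceeds $-1+r_1$, the claim follows from \eqref{eq:after1} and Lemma \ref{lem:shift}. If $p_J=p^\circ$, it also follows on the rest, since $P_*\leq-p^\circ$ for $r\leq r_1$.

Let $p_J>0$, so that the bottom well is active, and let $I'$ be the other neighbor of $J$. Put
\[
\phi=S\big(\max\{d_I,d_{I'}\}-\delta\lambda/5;\,p_J,p_I\big).
\]
Let $J_1$ be the interval around the midpoint of $J$ on which $\phi\leq-1+r_1$; we may assume it is nonempty. By \eqref{eq:room} and Lemma \ref{lem:length}, the argument of $S$ stays at distance at least $\delta\lambda/2$ from the region where $S=u_-$. Thus $\phi$ is a stationary solution on $J_1$, except for a convex corner at the midpoint. By \eqref{eq:after1}, $u\geq\phi$ at the ends of $J_1$ during $[t_f/2,t_f]$.

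During this time we also have $1+u\geq c_0\varrho$ on $J_1$, for a small $c_0>0$. Indeed, $P_*=o(f)$ for $r=O(\varrho)$, so, as in Lemma \ref{lem:shift},
\[
|Y_{P_*}(-1+c_0\varrho)|=\int_{c_0\varrho}^1\frac{dr}k+o(\lambda).
\]
This exceeds $\cL(p_J)/2$ for small $c_0$, because $n\geq m_-+2$.

Write $F=W\circ G$, so that \eqref{eq:HG} becomes $G(u)_t=D(u)\big(G(u)_{yy}-W'(G(u))\big)$. For $r\leq r_1$ we have $W''\asymp r^{n-m_--2}$. A positive maximum of $\Theta=G(\phi)-G(u)$ on $J_1$ is attained neither at the ends nor at the corner. At such a maximum,
\[
\Theta_t\leq-D(u)\big(W'(G(\phi))-W'(G(u))\big)\leq-C^{-1}\varrho^{n-2}\,\Theta .
\]
Hence $\Theta(\cdot,t_f)\leq C\exp(-f^{-3/(2n)}/C)$ on $J_1$. On the other hand, $G(S)''=W'(G(S))\geq\varrho^n/C$ where $u_-<S\leq-1+r_1$. So a further shift by $\delta/10$ lowers $G(\phi)$ on $J_1$ by at least $\delta^2\varrho^n/C$. This absorbs $\Theta$ and proves \eqref{eq:after2}.

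\emph{Step 3: translation.} Let $U_{J,I}$ be the front given by Proposition \ref{prop:front} for $(p_J,p_I)$. Between the midpoints of consecutive intervals $I(t)$ and $I'(t)$, define
\[
\underline u=\max\big\{U_{J,I}(d_{I(t)}-\delta\lambda/2),\ U_{J,I'}(d_{I'(t)}-\delta\lambda/2)\big\},
\]
with only one term if $J$ is unbounded. Near the midpoint of $I(t)$, the first term equals the constant $u_+$ determined by $p_I$, by \eqref{eq:room}, and the second is negative. So the pieces fit together. If $p_J>0$, then \eqref{eq:room} also shows that the maximum is everywhere larger than $u_-$. If $p_J\leq0$, then $u_-=-1$. Hence $\underline u$ is a subsolution on $\R$.

By \eqref{eq:after2} and Proposition \ref{prop:front}, $\underline u(\cdot,0)\leq u(\cdot,t_f)$. Lemma \ref{lem:comp} then shows that $u(\cdot,t_f+t)$ lies above the profiles $S(d_{I(t)}-\delta\lambda)$ on each piece. On each piece, the largest signed distance to an interval of the family is attained by $I(t)$ or $I'(t)$. Finally, $S\geq\Phi-\eta$ for small $f$, and $S\geq\min\{\Phi,0\}$ when $p_-\geq0$.
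\end{proof}

We now let $\e\to0$. Put $\lambda=1/\e$ in (A) and $\lambda=1$ in (E). We say that intervals $I=I_\e$ are \emph{covered} at a time $t_\e$ if, for every $\eta>0$, the solution $u^\e(\cdot,t_\e)$ $\eta$-covers $I^{\eta\lambda}$ for all small $\e$.

Consider configurations with a fixed number of endpoints $y_j^\e$ (per period), whose bounded intervals and gaps have lengths comparable to $1/\e$. Let $f=\cF(1/\e)$ in (A). In (E), let $f\to0$ with $\cL(f)=O(1/\e)$. An interval belongs to the top well and a gap to the bottom well. If $(y_j^\e,y_{j+1}^\e)$ is bounded and belongs to an active well, assume that the limit
\[
g_j(z)=\lim_{\e\to0}\cF(y_{j+1}^\e-y_j^\e+\lambda z)/f
\]
exists and is finite. Otherwise put $g_j=0$. Each $g_j$ is identically zero, or smooth, positive and strictly decreasing on its domain.

\begin{prop}\label{prop:track}
Let the configuration be covered at time $t_\e$, and let $\xi$ solve
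\begin{equation}\label{eq:xi}
\xi_j'=\sv\big(g_j(\xi_{j+1}-\xi_j)-g_{j-1}(\xi_j-\xi_{j-1})\big),\qquad\xi(0)=0,
\end{equation}
on $[0,\bar s]$. Then, for any $s_\e\in[0,\bar s]$, the configuration with endpoints $y_j^\e+\lambda\xi_j(s_\e)$ is covered at time $t_\e+s_\e\lambda/V(f)$.
\end{prop}
\begin{proof}
Take $M$ larger by $1$ than all the $g_j$ in a compact neighborhood of the trajectory. Fix $\zeta$, then $\kappa\leq\zeta$, then a step $\tau>0$, all small, and let $\delta=\tau\kappa$. We apply Proposition \ref{prop:step} repeatedly with $t_1=\tau\lambda/V(f)$.

At each step we evaluate the $g_j$ at the current positions. We take $p_I=(g_j+\kappa)f$ on intervals. On gaps we take $p_J=(g_j-\kappa)f$ if $g_j>0$, and $p_J=p^\circ$ if $g_j=0$. At the beginning of the step, these choices leave room of at least $c(\kappa)\lambda$ between the lengths and $\cL_\pm(p)$, with $c(\kappa)>0$. So \eqref{eq:room} holds throughout the step if $\tau$ is small.

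The step takes time $(\tau+o(1))\lambda/V(f)$, since $t_f=o(1/f)$. By \eqref{eq:speed}, it changes $\xi$ by $\tau$ times the right side of \eqref{eq:xi}, up to an error $\tau(O(\zeta)+o(1))$. This is Euler's scheme for a locally Lipschitz vector field. Its error on $[0,\bar s]$ is $O(\zeta+\tau)+o(1)$, and $\zeta,\tau$ are arbitrarily small.
\end{proof}

In (E), a displacement of order $\lambda$ is microscopic. The next lemma reaches macroscopic distances. In (E) we have $\e\log V(\cF(\ell/\e))\to-\nu\sigma\ell$ for each $\ell>0$.

\begin{lem}\label{lem:collapse}
Assume \textup{(E)}, and fix $\delta,\ell>0$.
\begin{enumerate}
\item Let $I$ be covered at time $t_\e$, with $\e|I|\to\ell$. Let $A<\nu\sigma\ell$, or let $A$ be arbitrary if the top well is passive. Then $I^{\delta/\e}$ is covered at all times in $[t_\e,t_\e+e^{A/\e}]$.
\item Let the bottom well be active, and let $I,I'$ be covered at time $t_\e$ and separated by a gap $J$. Suppose that $|J|$, $|I|$, $|I'|$ are comparable to $1/\e$. If the top well is active, suppose also that $\min\{|I|,|I'|\}-|J|\gtrsim1/\e$. Then the convex hull of $I\cup I'$, shrunk by $\delta/\e$, is covered at a time not exceeding $t_\e+C/V(\cF(|J|))$. The constant $C$ depends only on $m$ and $n$.
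\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Proposition \ref{prop:step} to $I$ alone, with $p_I=\kappa f$ and $f=\cF(\ell'/\e)$. Here $\ell'>A/(\nu\sigma)$, and $\ell'<\ell$ in the active case. The endpoints move by $O(V(f)e^{A/\e})=o(1)$.

For (2), apply Proposition \ref{prop:step} to $\{I,I'\}$ with
\[
f=\cF(|J|+1),\qquad p_J=f,\qquad p_I=p_{I'}=\kappa f,
\]
and with $1/10$ as its parameter $\delta$. For small $\kappa\leq\zeta$, the inner endpoints advance with speed at least $V(f)/2$, and the outer ones recede with speed at most $4\zeta V(f)$. After time $t_f+2/V(f)$, we obtain $\eta$-covered intervals whose gap has length $|J|-1$ and whose outer endpoints have moved by at most $1$.

Repeat this $O(|\log\e|)$ times, updating $f$, until $V(f)$ has grown by a factor $\e^{-2}$. At each step $V(f)$ grows by a factor tending to $e^{\nu\sigma}$, so the total time is at most $C/V(\cF(|J|))$. Apply the proposition once more, until the intervals overlap in a length which is a small multiple of $1/\e$. This takes time $t_f+O(1/(\e V(f)))$, which is negligible in comparison. The outer endpoints move by $O(\zeta/\e)$. For small $\zeta$ this is less than $\delta/(2\e)$, and \eqref{eq:room} holds throughout.
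\end{proof}

\section{Slow motion of the solutions}\label{sec:slow}
We return to the variable $x$. Let $v:[a,b]\to\{-1,1\}$ have jumps at $h_1<\dots<h_N$ in $(a,b)$, with $N\geq1$, and extend it by even reflection. Put $h_0=2a-h_1$, $h_{N+1}=2b-h_N$, and
\[
I_j=(h_j,h_{j+1}),\qquad\ell_j=h_{j+1}-h_j,\qquad0\leq j\leq N.
\]
We call $I_j$ \emph{active} if the value of $v$ on it is an active well. Let $d$ be the distance to the jumps, taken with the sign of $v$. The data $u_0^\e$ are continuous, with $|u_0^\e|<1$, and we consider two hypotheses.
\begin{description}
\item[(H1)] $\liminf_{\e\to0}\min_{X}(vu_0^\e)>0$ for every compact $X\subset[a,b]\setminus\{h_1,\dots,h_N\}$.
\item[(H2)] If the wells are stiff, that is, for \eqref{eq:two} with $2\leq m\leq n-2$, then $|u_0^\e|\leq\Phi\big((|d|+\delta_\e)/\e\big)$ for some $\delta_\e\to0$.
\end{description}
Both hold for any $\e$-independent datum with the sign of $v$ away from the jumps. They also hold for the chain of standing waves $\Phi(d/\e)$ used in \cite{FLP}, whenever it does not touch $\pm1$.

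In regime (A), the limit evolution is
\begin{equation}\label{eq:ODE}
h_j'=\sv(g_j-g_{j-1}),\qquad g_j=\begin{cases}\ell_j^{-\alpha}&\text{if $I_j$ is active},\\0&\text{otherwise},\end{cases}\qquad1\leq j\leq N.
\end{equation}
We have $(\ell_j^{1+\alpha\nu})'\geq-2(1+\alpha\nu)$, so all lengths and positions have limits at the first collision. We restart \eqref{eq:ODE} from the limiting step function, which has fewer jumps, and so on. This defines step functions $v(\cdot,s)$ for all $s\geq0$, continuous in $s$ with values in $L^1$.

In regime (E), the limit evolution is a coarsening rule. Given $A>0$, change the sign of $v$ on a shortest active interval, and on its mirror images, if its length is less than $A/(\nu\sigma)$. Repeat as long as possible, and call the result $v_A$. An active interval is \emph{isolated} if it is strictly shorter than its active neighbors; for \eqref{eq:one} this is automatic. We call $A$ \emph{regular} if each interval is isolated when it is removed, and no active interval of $v_A$ has length $A/(\nu\sigma)$. The \emph{lifetime} of $I_j$ is
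\[
T_j^\e=\inf\{t\geq0:\ vu^\e(\cdot,t)<0\text{ on }I_j\}.
\]

\begin{thm}\label{thm:main}
Let $D$ be given by \eqref{eq:two} or \eqref{eq:one}, and assume \textup{(H1)} and \textup{(H2)}.
\begin{description}
\item[(P)] As $\e\to0$, $\sup_{t\geq\e^{-1/2}}\|u^\e(\cdot,t)-v\|_{L^1}\to0$. Given $\delta>0$, for all small $\e$ we have $u^\e(\cdot,t)\to v$ as $t\to\infty$, uniformly on $\{|d|\geq\delta\}$. Moreover, for every fixed $\e<\min_j\ell_j/(2\omega)$, the compacton $\Phi(d/\e)$ is Lyapunov stable in the uniform norm, among data with values in $(-1,1)$.
\item[(E)] If $I_j$ is isolated, then $\e\log T_j^\e\to\nu\sigma\ell_j$. If $A$ is regular, then $u^\e(\cdot,e^{A/\e})\to v_A$ in $L^1$. If $A<\nu\sigma\ell_j$ for all active $I_j$, then $u^\e(\cdot,t)\to v$ in $L^1$, uniformly for $\e^{-1/2}\leq t\leq e^{A/\e}$.
\item[(A)] Let $T_\e=1/\big(\e V(\cF(1/\e))\big)$. For every $\bar s>0$,
\[
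\sup_{\e^{-1/2}\leq t\leq\bar sT_\e}\|u^\e(\cdot,t)-v(\cdot,t/T_\e)\|_{L^1}\xrightarrow[\e\to0]{}0 .
\]
Even without \textup{(H2)}, $u^\e(\cdot,t)\to v$ in $L^1$ uniformly for $\e^{-1/2}\leq t\leq\tau_\e$, whenever $\tau_\e=o(T_\e)$.
\end{description}
If $u_0^\e\to v$ locally uniformly away from the jumps, then $\e^{-1/2}$ can be replaced by $0$.
\end{thm}

The last condition holds for data with a transition layer structure in the sense of \cite{FLP}, by \cite[Lemma 5.5]{FLP}. The initial time $\e^{-1/2}$ serves only to let the layers form, as the next lemma shows. Intervals on which $v=-1$ are understood to be covered by $-u^\e$.

\begin{lem}\label{lem:gen}
Assume \textup{(H1)} and \textup{(H2)}, and let $\delta>0$. For every $\eta>0$ and all small $\e$, the intervals $\e^{-1}I_j^\delta$ are $\eta$-covered at time $\e^{-1/2}$. Up to that time, $vu^\e>0$ on $I_j^\delta$.
\end{lem}
\begin{proof}
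Say $v=1$ on $I_j$, and let $x_0\in I_j^{\delta/8}$. By (H1), $u_0^\e\geq\rho>0$ for $|x-x_0|\leq\delta/16$. Let $\dot g=-F'(g)$ with $g(0)=\rho$, and put
\[
z=4\exp\Big(C_2t-\frac\delta{16\e}\Big)\cosh\frac{x-x_0}\e,\qquad\underline u=\max\{g-z,-1\}.
\]
Where $\underline u>-1$ we have $z<2$, $z_{yy}=z$ and $|z_y|\leq z$. Therefore $\underline u_t-\cA[\underline u]\leq(C-C_2)z\leq0$ for large $C_2$. Since $\underline u\leq u_0^\e$ initially,
\begin{equation}\label{eq:gen}
u^\e(x_0,t)\geq g(t)-o(1)\qquad\text{for }t\leq\e^{-1/2}.
\end{equation}
As $g$ increases to $1$, this gives the positivity and the first inequality of Definition \ref{def:cover}.

In the stiff case, let $x_1=h_j+\delta$. By (H1) and (H2), $u_0^\e\geq\Phi((x-x_1)/\e)$ for $x\leq x_1$. This persists up to time $\e^{-1/2}$, by Lemma \ref{lem:comp} on the half-line, because $u^\e(x_1,t)>0$. The other endpoint is treated in the same way.
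\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove lower bounds and to apply them to $\pm u^\e$. The last sentence of the theorem follows from \eqref{eq:gen} with $\rho$ close to $1$.

\emph{Regime} (P). Use Lemma \ref{lem:bump} with $\pi=0$, letting $p$ decay for all time. By Lemmas \ref{lem:length} and \ref{lem:shift}, $Y_P(u_+)\leq\omega+o(1)$ as $p_0\to0$. Let $|I|>2\omega$, and let $\delta$ be small. By Lemma \ref{lem:start} and \eqref{eq:decay}, for small $p_0$ and $\eta$, any solution which initially $\eta$-covers $I$ satisfies
\[
u(\cdot,t)\geq U_{P(\cdot,t)}(d_I-\delta)\qquad\text{for all }t\geq0 .
\]
The profile $U_{P(\cdot,t)}$ is uniformly close to $\Phi$, and it converges to $\Phi$ as $t\to\infty$. This is the stability statement. Combined with Lemma \ref{lem:gen}, it gives the other two.

\emph{Regime} (E). Lemma \ref{lem:gen} and Lemma \ref{lem:collapse}(1) give the persistence statement and the lower bound on $T_j^\e$. Lemma \ref{lem:collapse}(2), applied to the two neighbors of $I_j$, gives the upper bound.

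For the coarsening rule, fix a small $\delta$. Attach to each interval $I$ that occurs in the construction of $v_A$ the number $b(I)$, equal to the length of the interval whose removal created $I$. For the initial intervals put $b(I)=0$. We claim that $I$, shrunk by $O(\delta)$ and rescaled, is covered at all times between
\[
\exp\big((\nu\sigma b(I)+O(\delta))/\e\big)\quad\text{and}\quad\exp\big((\nu\sigma|I|-O(\delta))/\e\big).
\]
If $I$ is not active, the second time is replaced by $e^{A/\e}$.

For the initial intervals this was just shown. The removed lengths are nondecreasing, and each removed interval $J$ is isolated. So, by induction, both neighbors of $J$ are covered at a common time $\exp((\nu\sigma|J|+O(\delta))/\e)$. Lemma \ref{lem:collapse}(2) merges them, simultaneously for all mirror images of $J$. Lemma \ref{lem:collapse}(1) then preserves the merged interval. If the merged set is $\R$, we compare with a constant instead. This proves the claim. Since $A$ is regular, it applies to all intervals of $v_A$ at time $e^{A/\e}$, and we let $\delta\to0$.

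\emph{Regime} (A). Let $f=\cF(1/\e)$, so that $T_\e=\lambda/V(f)$, and let $\Omega(s)=\{v(\cdot,s)=1\}$. Lemma \ref{lem:gen} and Proposition \ref{prop:track} show that $\e^{-1}\Omega(s)$ is covered at time $sT_\e\geq\e^{-1/2}$. This holds uniformly for $s$ in compact subsets of $[0,s_*)$, where $s_*$ is the first collision time.

To cross $s_*$, fix a small $\delta$. Choose $s_1\in(s_*-\delta,s_*)$ after which all endpoints stay within $\delta$ of their limits. Discard the intervals of $\Omega(s_1)$ whose length tends to $0$. The remaining ones are longer than some $\ell_*>0$ independent of $\delta$. Each resulting gap is either longer than $\ell_*$ or of length at most $2\delta$, and short gaps occur only if the bottom well is active.

Fix $R\geq1$ with $R^{-1/\alpha}\leq\ell_*/2$. Apply Proposition \ref{prop:step} with $\zeta=1/2$ and $p_I=Rf$, or $p_I=\kappa f$ if the top well is passive. Take $p_J=2Rf$ on the short gaps and $p_J=p^\circ$ on the others. For small $\delta$, its hypotheses hold during a time $C\delta T_\e$. After that time, the intervals on the two sides of each short gap overlap by at least $\delta/\e$, and no endpoint has moved by more than $C\delta/\e$.

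Thus, during this stage, $u^\e$ is bounded below by $v(\cdot,s_*)$ up to an error $C\delta$ in $L^1$. At its end, which is a time $(s_*+O(\delta))T_\e$, the intervals of $v(\cdot,s_*)$ with value $1$ are covered, after shrinking by $C\delta$ and rescaling. We restart Proposition \ref{prop:track} from them and let $\delta\to0$, using continuous dependence for \eqref{eq:ODE}. If $v(\cdot,s_*)\equiv1$, we compare with a constant instead. There are finitely many collisions, so the first assertion follows.

Finally, suppose that the wells are stiff and that only (H1) holds. By \eqref{eq:gen}, $u^\e\geq1-o(1)$ on $I_j^\delta$ at time $\e^{-1/2}$, when $v=1$ on $I_j$. Use Lemma \ref{lem:bump} with $\pi=Rf$, letting $p$ decay from a small $p_0$ to $Rf$. Then $|Y_P(-1)|$ and $Y_P(u_+)$ are at most $CR^{-1/\alpha}/\e$, which is less than $\delta/\e$ for large $R$. So the subsolution fits below $u^\e$ after a shift by $\delta/\e$. Up to time $\tau_\e$ it moves by $O(1+Rf\tau_\e)=o(1/\e)$. Since $\delta$ and $p_0$ are arbitrarily small, the proof is complete.
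\end{proof}

\subsection{Layer dynamics}
In regime (E), moving a layer by $O(\e)$ changes the lifetime by a constant factor. To identify that factor, the initial positions must be known up to $o(\e)$. We call the data \emph{prepared} if there are points $h_j^\e\to h_j$ such that, with $d_\e$ and $\ell_j^\e$ the corresponding signed distance and lengths,
\[
\|u_0^\e-\Phi(d_\e/\e)\|_{L^\infty}\to0,\qquad\text{and}\quad|u_0^\e|\leq\Phi\big(|d_\e|/\e+o(1)\big)\ \text{ if the wells are stiff}.
\]

\begin{thm}\label{thm:fine}
Assume \textup{(E)}, and let the data be prepared.
\begin{enumerate}
\item Let $f_\e$ be the largest value of $\cF(\ell_j^\e/\e)$ over the active intervals. Suppose that $\cF(\ell_j^\e/\e)/f_\e\to a_j$ for these, and put $a_j=0$ for the others. Let $\xi$ solve \eqref{eq:xi} on $[0,\bar s]$, with $g_j(z)=a_je^{-\sigma z}$, $\xi_0=-\xi_1$ and $\xi_{N+1}=-\xi_N$. Let $d_\e(\cdot,s)$ be the signed distance to the points $h_j^\e+\e\xi_j(s)$. Then
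\[
\sup_{0\leq s\leq\bar s}\big\|u^\e\big(\cdot,s/V(f_\e)\big)-\Phi\big(d_\e(\cdot,s)/\e\big)\big\|_{L^\infty}\xrightarrow[\e\to0]{}0 .
\]
\item If $I_j$ is isolated, then
\[
T_j^\e=\frac{1+o(1)}{2\nu\sigma\,V(\cF(\ell_j^\e/\e))}.
\]
For \eqref{eq:two}, this is $(1+o(1))\,e^{\sqrt n\,\ell_j^\e/\e}/(3\cdot4^n)$.
\end{enumerate}
\end{thm}
\begin{proof}
For prepared data, all intervals are covered at time $0$. So (1) is Proposition \ref{prop:track}, applied to $\pm u^\e$.

For (2), let $f=\cF(\ell_j^\e/\e)$, and apply Proposition \ref{prop:track} to $I_j$ alone. The change $z$ of its rescaled length solves
\[
z'=-2e^{-\nu\sigma z},\qquad z(0)=0 .
\]
This solution exists for $s<1/(2\nu\sigma)$ and tends to $-\infty$ at that time. This gives the lower bound.

Next apply Proposition \ref{prop:track}, with the opposite sign of $u^\e$, to the configuration formed by the two neighbors of $I_j$. Their functions $g$ vanish, because $I_j$ is isolated. So the length of the gap between them obeys the same equation. For any $R$, it has decreased by $R$ before time $1/(2\nu\sigma V(f))$. By Lemma \ref{lem:collapse}(2), the gap closes within a further time $Ce^{-\nu\sigma R}/V(f)$. Let $R\to\infty$. For \eqref{eq:two} we have $\nu=1$ and $\mu=4/(3\sqrt n)$, which gives the last formula.
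\end{proof}

We close this section by showing that (H2) cannot be dropped.

\begin{prop}\label{prop:flat}
Let $D$ be given by \eqref{eq:two} with $2\leq m\leq n-2$. For any numbers $\tau_\e>0$ there are data satisfying \textup{(H1)} such that $T_j^\e\geq\tau_\e$ for all $j$.
\end{prop}
\begin{proof}
Let $\varphi_j\geq0$ be smooth, not identically zero, and supported in $I_j\cap(a,b)$. Both $G$ and $F'/\sqrt D$ are bounded, so \eqref{eq:HG} gives
\[
\Big|\frac d{dt}\int\varphi_jH(u^\e)\,dx\Big|\leq C .
\]
Since $m\geq2$, we have $H(\pm1)=\pm\infty$. Choose $u_0^\e$ so close to $v$ on the supports that $\int\varphi_jvH(u_0^\e)\,dx>C\tau_\e$. Then $vu^\e$ is positive somewhere in $I_j$ at each time $t\leq\tau_\e$.
\end{proof}

\section{Conclusions}\label{sec:concl}
For the doubly degenerate diffusivity with $n=m+2$, Theorem \ref{thm:fine} justifies the law
\[
\dot h_j\approx\frac{3\cdot4^n}{2\sqrt n}\,\e\,\big(e^{-\sqrt n\,\ell_j/\e}-e^{-\sqrt n\,\ell_{j-1}/\e}\big).
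\]
Formally setting $n=2$ gives the classical constant $12\sqrt2$ of the Allen--Cahn equation. For $n>m+2$ we have $T_\e=(\mu/K)\e^{-\beta-2}$. This time scale is exact unless all the $\ell_j$ are equal, since otherwise \eqref{eq:ODE} moves the layers at once. For $n<m+2$, the layers never leave a small neighborhood of their initial positions.

For the diffusivity \eqref{eq:one}, the phase $+1$ always prevails. Each interval of the phase $-1$ shrinks independently of the others. When $n>2$, its length in the slow time is
\[
\big(\ell_j^{1+\alpha\nu}-2(1+\alpha\nu)s\big)_+^{1/(1+\alpha\nu)} .
\]
The order $m$ does not affect the power of $\e$ in the lifetime as long as $m<n+2$. From that threshold on, the wake at the degenerate well dominates the resistance and slows the motion according to \eqref{eq:V}. This effect has no counterpart for nondegenerate diffusion.

Some questions are not settled here. We have treated classical solutions with $|u_0|<1$, and we make no claim about solutions that touch $\pm1$. For \eqref{eq:two} with $n=m+2$ and $m\geq2$, data violating (H2) are not covered, and the energy method of \cite{FLP} remains the available tool. When adjacent shortest intervals have the same limiting length, Theorem \ref{thm:fine}(1) gives the motion on the existence interval of \eqref{eq:xi}, but we have not continued it further. Finally, in the pinned regime we have proved the stability of compactons, but not the convergence of each solution to a single one.

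\end{document}
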